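\documentclass[nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{Laser ranging observables of GRACE Follow-On\\ at second post-Newtonian order, with a proven error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the range observable of a two-way inter-satellite laser interferometer through second post-Newtonian order and prove a bound on the remainder. The gravitational field may contain multipoles of every degree, tides, time-dependent terms and a gravitomagnetic part. The orbits need not be circular or similar. When the observable is referred to the instant of retransmission, it contains only even powers of $1/c$ and does not involve the velocity of the transponder. We give its $1/c^2$ and $1/c^4$ terms explicitly, in terms of instantaneous quantities. For a given metric and given worldlines, the remainder is at most $10^5\varepsilon^6D$, where $D$ is the separation and $\varepsilon\sim v/c$. For the nominal GRACE Follow-On configuration this is less than $10^{-17}$~m, compared with estimated accuracies of 0.5~nm for the original model and about 1~pm for its later refinements. The same bound holds for the dual one-way range. We also prove that eight evaluations of the geopotential give the first-order delay due to all its harmonics to within $10^{-18}$~m.
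\end{abstract}

\maketitle

\section{Introduction}

The GRACE Follow-On mission (GRACE-FO), launched in 2018, maps the Earth's changing gravity field by tracking the separation of two satellites. In its laser ranging interferometer (LRI), a master spacecraft A sends light to a transponder B, which returns it coherently \cite{Sheard}. The noise measured in orbit is about $1~{\rm nm}/\sqrt{\rm Hz}$ above 0.1~Hz \cite{Abich}, and successor missions are designed to rely on laser ranging alone.

Turyshev, Sazhin and Toth \cite{TST} formulated a relativistic model of the LRI observables. Their range formula retains the Earth's monopole and quadrupole and has a stated accuracy of 0.5~nm for nearly circular, nearly identical orbits. Three later papers refine it. Yan et al.\ \cite{Yan} included high-degree geopotential models and put the light-time correction in a numerically stable form. M\"uller et al.\ \cite{Mueller} gave the exact conversion from phase to coordinate range, and showed that the variation of the proper time rate contributes almost a micrometer. Dong et al.\ \cite{Dong} carried the gravitational delay to the picometer level.

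The general theory of one-way time transfer has been taken further. It covers the rotating Earth \cite{Blanchet,Linet}, formal expansions to any order in $G$ \cite{TLPL}, and the second-order delay due to a quadrupole \cite{Zschocke}. Hees et al.\ \cite{Hees} reduced the second-order delay to quadratures. They also expressed the one-way coordinate range through instantaneous quantities up to order $1/c^3$.

Two things are missing from this work. First, the explicit LRI models stop at about a picometer, just above the terms $D(GM/c^2r)^2\sim D(v/c)^4\sim10^{-13}$~m. At that order the nonlinearity of the metric, the bending of the ray, the motion of the spacecraft and the clock rate all enter together. Second, the accuracy of these models is inferred from the size of selected omitted terms or from numerical comparisons. We know of no proven bound on their total error.

This paper supplies both. We show that the range measured by the LRI is
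\begin{equation}
\rho=D\,(1+I_2+I_4)+{\cal E},\qquad |{\cal E}|\le10^5\,\varepsilon^6D,
\label{eq:main}
\end{equation}
where $D$ is the coordinate separation at the instant of retransmission and $\varepsilon$ is defined by conditions (\ref{eq:H}) below. The corrections $I_2$ and $I_4$ are given by Eqs.~(\ref{eq:I2}) and (\ref{eq:I4}). For the configuration of Ref.~\cite{TST}, the bound is $8.4\times10^{-18}$~m. It concerns the passage from a given metric and given worldlines to the observable, in vacuum and in geometric optics. Errors in the gravity model, the orbits and the instrument are separate matters and are much larger.

The tools are classical: Fermat's principle \cite{Perlick}, which Ashby and Bertotti \cite{Ashby} applied to the second-order delay of a spherical body, Lagrange's inversion theorem, and Gaussian quadrature. What is new is the complete formula for the observable and the control of its remainder.

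In Sec.~\ref{sec:light} we state our assumptions and obtain the light travel time. In Sec.~\ref{sec:LRI} we derive the LRI observables and evaluate their terms. Section~\ref{sec:dowr} treats the dual one-way range (DOWR), and Sec.~\ref{sec:concl} gives recommendations.

The longer arguments are placed in appendices. Appendix~\ref{app:ray} proves the light-time formula, and Appendix~\ref{app:rem} proves the bound on the remainder. Appendix~\ref{app:Q} gives the second-order metric for arbitrary multipoles. Appendix~\ref{app:checks} compares the result with known solutions.

The signature is $(+,-,-,-)$. Dot products and norms are Euclidean, and tensors are measured in the operator norm. Powers of $1/c$ are counted in the range, not in the light time. We write $r=|\vec x|$ and $m=GM/c^2$, where $M$ is the Earth's mass.

\section{Light travel time in the vicinity of the Earth}
\label{sec:light}

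\subsection{The geocentric metric and the conditions of validity}
\label{sec:metric}

Any metric with $g_{00}>0$ can be written, without approximation, in the exponential form (cf.\ \cite{DSX})
\begin{equation}
ds^2=e^{-2\phi}\,(c\,dt+\vec\omega\cdot d\vec x)^2-e^{2\phi}\,(\delta_{ij}+2Q_{ij})\,dx^idx^j .
\label{eq:metric}
\end{equation}
In the geocentric reference system \cite{Soffel}, $\phi=w/c^2$ and $\vec\omega=4\vec w/c^3$. Here $w$ and $\vec w$ are the scalar and vector potentials, including all multipoles and tides. The tensor $Q_{ij}$ is of order $1/c^4$ and is absent from the first post-Newtonian metric. It is given in Appendix~\ref{app:Q}. The derivation below uses no particular form of these three fields.

Let B retransmit at coordinate time $t$, and put $\vec x_{\rm B}(t)-\vec x_{\rm A}(t)=D\vec n$ with $|\vec n|=1$. In dimensionless expressions we measure lengths in units of $D$ and times in units of $D/c$. Thus $\nabla$ and $\partial_t$ stand there for $D\nabla$ and $(D/c)\partial_t$. The motion of A is described by
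\begin{equation}
\vec Y(\xi)=\big[\vec x_{\rm A}(t+\xi D/c)-\vec x_{\rm A}(t)\big]/D .
\end{equation}

Let $\cal U$ be the convex set of events that lie within $0.01D$ of the segment from $\vec x_{\rm A}(t)$ to $\vec x_{\rm B}(t)$ and within $1.1D/c$ of the time $t$. We assume that, for some $\varepsilon\le10^{-4}$, the following derivatives are continuous on $\cal U$ and satisfy
\begin{equation}
\begin{aligned}
|\nabla^i\partial_t^k\phi|&\le\varepsilon^{2+k}\quad(i+k\le4),&\qquad
|\nabla^i\partial_t^k\vec\omega|&\le\varepsilon^{3+k}\quad(i+k\le3),\\
|\nabla^i\partial_t^kQ|&\le\varepsilon^{4+k}\quad(i+k\le2),&
|\vec Y^{(k)}|&\le\varepsilon^{k}\quad(1\le k\le6).
\end{aligned}
\label{eq:H}
\end{equation}
These conditions turn the usual post-Newtonian order counting into inequalities. Spacecraft A need not fall freely, and nothing is assumed about the motion of B. The signals are the direct rays: each stays in $\cal U$, and no causal curve in $\cal U$ from the same emission event reaches the position of reception sooner.

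For numerical values we use the nominal configuration of Ref.~\cite{TST}, with $D=270$~km, semi-major axis $a=6821$~km and eccentricity $0.001$. It admits $\varepsilon=2.6\times10^{-5}$. Indeed, the speed is below $c\varepsilon=7.79$~km/s, the potential is below $c^2\varepsilon^2\approx6.1\times10^7~{\rm m^2/s^2}$, and $|Q|\approx2.1\times10^{-19}$ is below $\varepsilon^4\approx4.6\times10^{-19}$.

The other conditions hold with wide margins. The $i$th spatial derivative of the monopole carries a factor $i!\,(D/r)^i$, and by Eq.~(\ref{eq:deriv}) below the first four derivatives of the remaining potential do not exceed $10^6~{\rm m^2/s^2}$. The Earth's rotation moves the field at only 0.5~km/s, and $|\vec\omega|<10^{-15}$. The acceleration may be as large as $225~{\rm m/s^2}$, and each further derivative may bring a factor of $0.029~{\rm s^{-1}}$, some 26 times the orbital frequency. A round trip during which a thruster switches is not covered.

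\subsection{Geometric optics through fifth order}

By Eq.~(\ref{eq:metric}), a null curve with spatial unit tangent $\vec k$ obeys $c\,dt=(1+N)|d\vec x|$, where
\begin{equation}
N=e^{2\phi}\sqrt{1+2Q_{ij}k^ik^j}-1-\vec\omega\cdot\vec k
=2\phi+2\phi^2+Q_{ij}k^ik^j-\vec\omega\cdot\vec k+N_*,\qquad|N_*|\le4\varepsilon^6 .
\label{eq:N}
\end{equation}

Consider two events joined by a direct ray, with time separation $T$ and spatial separation $R\vec k$, where $|R-1|\le2\varepsilon$. Let $\av{\cdot}$ denote the average over the straight spacetime segment between them, parametrized by $\lambda\in[0,1]$ from the emitter. Let $\perp$ denote projection orthogonal to $\vec k$, and write $\{F\}=F-\av F$. Appendix~\ref{app:ray} proves that $|T-T_0|\le30\varepsilon^6$, where
\begin{align}
T_0&=R\,\big\langle1+2\phi+2\phi^2+Q_{ij}k^ik^j-\vec\omega\cdot\vec k-\tfrac12\vec\Gamma^2\big\rangle
+4R^2\Big\langle\partial_t\phi\int_0^\lambda\{\phi\}\,d\lambda'\Big\rangle,
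\label{eq:T0}\\
\vec\Gamma(\lambda)&=\Big\{\vec\omega_\perp+R\int_0^\lambda\nabla_\perp(2\phi-\vec\omega\cdot\vec k)\,d\lambda'\Big\}.
\label{eq:Gamma}
\end{align}
The vector $\vec\Gamma$ is the slope of the ray relative to the chord. The last term in Eq.~(\ref{eq:T0}) arises because light advances nonuniformly through a field that changes in time.

We apply this result to both legs of the round trip. Let $\sigma=-1$ label the emission at A and $\sigma=+1$ the final reception, at times $t_\sigma=t+\xi_\sigma D/c$. The bounds on $N$ and $\vec Y'$ give $|\xi_\sigma-\sigma|\le2\varepsilon$. For general $\xi$, let the averages now run from the event on A's worldline at $\xi$ (where $\lambda=0$) to the retransmission event (where $\lambda=1$). Write $\vec n-\vec Y(\xi)=R(\xi)\,\vec e(\xi)$ with $|\vec e|=1$, and define the following functions of $\xi$:
\begin{equation}
\begin{aligned}
\Phi&=\av\phi,&\qquad q&=2\av{\phi^2}+\av{Q_{ij}}e^ie^j-\tfrac12\av{\vec g^2},\\
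\Omega&=\av{\vec\omega}\cdot(\vec n-\vec Y),&
\kappa&=R\av{\vec g\cdot\vec h}-4R^2\Big\langle\partial_t\phi\int_0^\lambda\{\phi\}\,d\lambda'\Big\rangle,
\end{aligned}
\label{eq:defs}
\end{equation}
where
\begin{equation}
\vec g=\Big\{2R\int_0^\lambda\nabla_\perp\phi\,d\lambda'\Big\},\qquad
\vec h=\Big\{\vec\omega_\perp-R\int_0^\lambda\nabla_\perp(\vec\omega\cdot\vec e)\,d\lambda'\Big\}.
\end{equation}

On the leg $\sigma$ the light travels along $\vec k=-\sigma\vec e$. Reversing the parameter changes the sign of the mean-free primitives and of $\int_0^\lambda\{\phi\}d\lambda'$. In particular, $\vec\Gamma=\vec h-\sigma\vec g$. Since $\frac12R\av{\vec h^2}\le\varepsilon^6$, Eq.~(\ref{eq:T0}) becomes the light-cone equation
\begin{equation}
\big|\xi_\sigma-\sigma\Lambda_\sigma(\xi_\sigma)\big|\le31\varepsilon^6,\qquad
\Lambda_\sigma=R\,(1+2\Phi+q)+\sigma\,(\Omega+\kappa).
\label{eq:cone}
\end{equation}
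The same five functions describe both legs.

\subsection{Evaluating the contribution of all multipoles}
\label{sec:quad}

The largest gravitational term is $\Phi$ at $\xi=0$. Its monopole part is the Shapiro logarithm,
\begin{equation}
\Phi_M=\frac mD\ln\frac{r_{\rm A}+r_{\rm B}+D}{r_{\rm A}+r_{\rm B}-D}.
\end{equation}
The rest of the potential, $V=w-GM/r$, does not have to be integrated degree by degree.

Suppose that $V$ is harmonic, with $|V|\le V_0$, in the closed ball of radius $H$ about each point of the segment. Expand $V$ in solid harmonics about one such point. On the bounding sphere, the term of degree $i$ in the direction $\vec k$ equals $2i+1$ times the spherical mean of $V\,P_i(\vec k\cdot\vec k')$. By the Cauchy--Schwarz inequality it is at most $\sqrt{2i+1}\,V_0$. Hence, for every unit vector $\vec k$,
\begin{equation}
|(\vec k\cdot\nabla)^iV|\le i!\,\sqrt{2i+1}\;V_0\,(D/H)^i .
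\label{eq:deriv}
\end{equation}

The error of the $K$-point Gauss--Legendre rule on $[0,1]$ is $(K!)^4/\big((2K+1)[(2K)!]^3\big)$ times a value of the derivative of order $2K$ \cite{Davis}. Wallis' inequality gives $(2K+1)\binom{2K}{K}^2\ge(2/\pi)16^K$. Therefore
\begin{equation}
\big|\av V-\av V_{\rm Gauss}\big|\le\frac\pi2\sqrt{4K+1}\;V_0\Big(\frac{D}{4H}\Big)^{2K}.
\label{eq:gauss}
\end{equation}
This bound does not depend on the maximum degree of the gravity model.

For a spherical harmonic model of the Earth, with tides, we may take $H=420$~km and $V_0=7\times10^4~{\rm m^2/s^2}$, a value set by $J_2$. The error in the delay $2D\Phi$ is then at most $1.3\times10^{-12}$~m for $K=4$, $1.0\times10^{-15}$~m for $K=6$, and $8\times10^{-19}$~m for $K=8$.

\section{Laser ranging interferometric observables}
\label{sec:LRI}

\subsection{The phase observable}

Let the laser on A have constant proper frequency $f_{\rm A}$, and let the transponder add an offset $f_{\rm off}$. Phase is constant along rays, so the beat note on A, in cycles, is exactly \cite{Mueller}
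\begin{equation}
\Psi=\frac{2f_{\rm A}}c\,\rho-f_{\rm off}\,\tau_{\rm B}(t)+{\rm const},\qquad
\rho=\frac c2\big[\tau_{\rm A}(t_+)-\tau_{\rm A}(t_-)\big],
\label{eq:phase}
\end{equation}
where $\tau_{\rm A}$ and $\tau_{\rm B}$ are proper times. The quantity to be modeled is thus the radar distance $\rho$. It depends on B only through the retransmission event, which is why we use $t$ as the independent variable.

Let $\vec\beta=\vec Y'$, and let the subscript A denote a field on the worldline of A. Expanding Eq.~(\ref{eq:metric}) gives the clock rate
\begin{equation}
\theta\equiv\frac{d\tau_{\rm A}}{dt}=1-\psi+\chi+\theta_*,\qquad
\psi=\phi_{\rm A}+\tfrac12\beta^2,\qquad
\chi=\tfrac12\phi_{\rm A}^2-\tfrac32\phi_{\rm A}\beta^2-\tfrac18\beta^4+\vec\omega_{\rm A}\cdot\vec\beta .
\label{eq:clock}
\end{equation}
The absolute values of the sixth-order coefficients add up to less than 11, and $|\theta_*|\le20\varepsilon^6$.

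\subsection{Solving the light-cone equation}

Write $[\xi^k]$ for the $k$th Taylor coefficient at $\xi=0$ of the product that follows it. Lagrange's formula solves $\xi=\sigma\Lambda_\sigma(\xi)$ and integrates the clock rate in one step:
\begin{equation}
\int_0^{\xi_\sigma}\theta\,d\xi=\sum_{k\ge1}\frac{\sigma^k}{k}\,[\xi^{k-1}]\,\theta\Lambda_\sigma^k .
\label{eq:lagrange}
\end{equation}
We use it here to identify the terms. Appendix~\ref{app:rem} justifies the result.

The functions $\Phi$ and $\psi$ are of order 2 in $\varepsilon$, $\Omega$ is of order 3, $q$ and $\chi$ are of order 4, and $\kappa$ is of order 5. Each derivative in $\xi$ raises the order by one. The terms of order $j$ in Eq.~(\ref{eq:lagrange}) therefore add up to $\sigma^{j+1}I_j$, with $I_0=1$ and
\begin{align}
I_1&=\tfrac12[\xi^1]R^2,\nonumber\\
I_2&=[\xi^0](2\Phi-\psi)+\tfrac13[\xi^2]R^3,\nonumber\\
I_3&=[\xi^0]\Omega+\tfrac12[\xi^1]R^2(4\Phi-\psi)+\tfrac14[\xi^3]R^4,\label{eq:Ij}\\
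I_4&=[\xi^0](q+\chi-2\Phi\psi)+[\xi^1]R\Omega+\tfrac13[\xi^2]R^3(6\Phi-\psi)+\tfrac15[\xi^4]R^5,\nonumber\\
I_5&=[\xi^0](\kappa-\psi\Omega)+\tfrac12[\xi^1]R^2(2q+\chi+4\Phi^2-4\Phi\psi)+[\xi^2]R^2\Omega
+\tfrac14[\xi^3]R^4(8\Phi-\psi)+\tfrac16[\xi^5]R^6.\nonumber
\end{align}

Appendix~\ref{app:rem} proves that, under the assumptions of Sec.~\ref{sec:metric}, for both signs of $\sigma$,
\begin{equation}
c\big[\tau_{\rm A}(t_\sigma)-\tau_{\rm A}(t)\big]=D\big[\sigma(1+I_2+I_4)+I_1+I_3+I_5\big]+{\cal E}_\sigma,
\qquad|{\cal E}_\sigma|\le10^5\varepsilon^6D .
\label{eq:oneway}
\end{equation}
Half the difference of these two equations is Eq.~(\ref{eq:main}), in which all odd orders have cancelled. The equation with $\sigma=+1$ gives the proper time at which the sample is recorded on A. Setting $\psi=\chi=0$ gives the coordinate intervals $c(t_\sigma-t)$, with the same bound.

\subsection{The range observable}

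From here on all quantities are taken at $\xi=0$, that is, at the single coordinate time $t$. The first four derivatives of $\vec Y$ are
\begin{equation}
\vec\beta=\frac{\vec v_{\rm A}}c,\qquad\vec\alpha=\frac{D\vec a_{\rm A}}{c^2},\qquad
\vec j=\frac{D^2\dot{\vec a}_{\rm A}}{c^3},\qquad\vec s=\frac{D^3\ddot{\vec a}_{\rm A}}{c^4},
\end{equation}
and a subscript $n$ denotes the component along $\vec n$. Then $R^2=1+\sum_kb_k\xi^k$, with
\begin{equation}
b_1=-2\beta_n,\qquad b_2=\beta^2-\alpha_n,\qquad b_3=\vec\beta\cdot\vec\alpha-\tfrac13j_n,\qquad
b_4=\tfrac14\alpha^2+\tfrac13\vec\beta\cdot\vec j-\tfrac1{12}s_n .
\end{equation}
The binomial series gives
\begin{equation}
\begin{gathered}
\tfrac13[\xi^2]R^3=\tfrac12b_2+\tfrac18b_1^2,\qquad
\tfrac14[\xi^3]R^4=\tfrac12(b_3+b_1b_2),\\
\tfrac15[\xi^4]R^5=\tfrac12b_4+\tfrac34b_1b_3+\tfrac38b_2^2+\tfrac3{16}b_1^2b_2-\tfrac1{128}b_1^4 .
\end{gathered}
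\end{equation}
Also $\psi'=\phi_{\rm A}'+\vec\beta\cdot\vec\alpha$ and $\psi''=\phi_{\rm A}''+\alpha^2+\vec\beta\cdot\vec j$. Substituting in Eq.~(\ref{eq:Ij}), we obtain the two corrections in Eq.~(\ref{eq:main}):
\begin{align}
I_2={}&2\Phi-\phi_{\rm A}+\tfrac12(\beta_n^2-\alpha_n),
\label{eq:I2}\\[4pt]
I_4={}&\beta_n^2\big(\tfrac12\beta^2-\tfrac18\beta_n^2\big)-\alpha_n\big(\tfrac12\beta^2+\tfrac34\beta_n^2\big)
+\tfrac12\beta_n\big(j_n-\vec\beta\cdot\vec\alpha\big)+\tfrac38\alpha_n^2-\tfrac1{24}\big(\alpha^2+s_n\big)\nonumber\\
&+2\beta^2(\Phi-\phi_{\rm A})+(\beta_n^2-\alpha_n)\big(3\Phi-\tfrac12\phi_{\rm A}\big)
+\beta_n(\phi_{\rm A}'-6\Phi')+\Phi''-\tfrac16\phi_{\rm A}''\nonumber\\
&+q+\tfrac12\phi_{\rm A}^2-2\Phi\phi_{\rm A}\nonumber\\
&+\big(\vec\omega_{\rm A}-\av{\vec\omega}\big)\cdot\vec\beta-\beta_n\av{\omega_n}+\av{\vec\omega}'\cdot\vec n .
\label{eq:I4}
\end{align}
The four lines of Eq.~(\ref{eq:I4}) contain, in turn, the kinematic terms, the coupling of motion to the potential, the terms of second order in the field, and the gravitomagnetic terms.

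The primed quantities are instantaneous as well. With ${\cal D}=\partial_t+\vec\beta\cdot\nabla$ at fixed $\vec\beta$,
\begin{equation}
\begin{gathered}
\phi_{\rm A}'=({\cal D}\phi)_{\rm A},\qquad
\phi_{\rm A}''=({\cal D}^2\phi+\vec\alpha\cdot\nabla\phi)_{\rm A},\qquad
\av{\vec\omega}'=\av{(1-\lambda){\cal D}\vec\omega},\\
\Phi'=\av{(1-\lambda){\cal D}\phi},\qquad
\Phi''=\av{(1-\lambda)^2{\cal D}^2\phi+(1-\lambda)\,\vec\alpha\cdot\nabla\phi}.
\end{gathered}
\end{equation}

The exponent in Eq.~(\ref{eq:main}) cannot be raised without adding terms. For uniform motion along $\vec n$ in flat spacetime, $\rho=D(1-\beta^2)^{-1/2}$, so that ${\cal E}\ge\frac5{16}\beta^6D$. We have not tried to optimize the constant $10^5$.

\subsection{Magnitudes of the terms and comparison with earlier models}

Table~\ref{tab:sizes} lists estimates of the individual terms, using $\mu=m/a=6.5\times10^{-10}$. For a short baseline on a circular orbit, $I_2\simeq\frac32\mu$ and $I_4\simeq\frac{23}8\mu^2$. Thus $DI_4\approx0.33$~pm, and the eccentricity modulates this term by about 1~fm. The short formula $\rho=D(1+I_2)$ is therefore already accurate to better than a picometer.

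\begin{table}[h]
\caption{Approximate magnitudes for the nominal GRACE-FO configuration. The last row is the proven bound.}
\label{tab:sizes}
\begin{tabular}{|l|c|c|}\hline
Contribution&Estimate&Magnitude (m)\\\hline\hline
$DI_1$ (cancels in $\rho$)&$D\beta$&$6.9$\\
$DI_2$, monopole and motion&$\frac32D\mu$&$2.6\times10^{-4}$\\
\quad oblateness&$D\mu J_2(R_\oplus/a)^2$&$1.7\times10^{-7}$\\
\quad other harmonics, per $300~{\rm m^2/s^2}$ of potential&$DV/c^2$&$9\times10^{-10}$\\
$DI_3$ (cancels in $\rho$)&$\frac72D\beta\mu$&$1.6\times10^{-8}$\\
$DI_4$, monopole and motion&$\frac{23}8D\mu^2$&$3.3\times10^{-13}$\\
\quad Earth's spin (largest for an equatorial orbit)&$D\beta|\vec\omega|$&$4\times10^{-15}$\\
\quad monopole--quadrupole part of $Q_{ij}$&$D\mu^2J_2$&$1\times10^{-16}$\\
\quad bending of the ray&$D^3\mu^2/6a^2$&$3\times10^{-17}$\\\hline
Remainder $\cal E$&$10^5\varepsilon^6D$&$<8.4\times10^{-18}$\\\hline
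\end{tabular}
\end{table}

The earlier formulas are recovered as truncations. Setting $\psi=\chi=0$, stopping at second order and re-expanding about $t_+$ gives the Euclidean and Shapiro terms of the geometric range of Ref.~\cite{TST}. With $\psi=0$ and a static field, $I_1$, $I_2$ and $I_3$ reproduce Eq.~(6) of Ref.~\cite{Hees}.

One difference from Ref.~\cite{TST} is large. That model discards the change of $\theta$ during a round trip, which amounts to $2.6\times10^{-18}$. This change is a fractional frequency shift, so it accumulates in the phase. It produces the variable part of $-D\psi$, whose once-per-orbit amplitude is $2D\mu$ times the eccentricity, or $0.35~\mu$m. This is the effect identified by M\"uller et al.\ \cite{Mueller}, and Eq.~(\ref{eq:I2}) includes it.

\subsection{Range rate and range acceleration}

The instrument delivers samples of phase, from which rates are formed by differencing. Suppose that Eq.~(\ref{eq:main}) gives $|{\cal E}|\le{\cal E}_0$ at retransmission times spaced by $\Delta t$. The errors of the modeled first and second difference quotients are then at most $2{\cal E}_0/\Delta t$ and $4{\cal E}_0/\Delta t^2$. For $\Delta t=2$~s they are below $10^{-17}$~m/s and $10^{-17}~{\rm m/s^2}$. For any other linear filter, the error is at most ${\cal E}_0$ times the sum of the absolute values of its coefficients. These bounds do not grow with the length of the data arc.

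\section{The dual one-way observable}
\label{sec:dowr}

In the DOWR mode the spacecraft transmit independently, at proper frequencies $f_{\rm A}$ and $f_{\rm B}$. At a common coordinate time $t$, each records its own phase minus the phase it receives. The sum of the two records is $(f_{\rm A}\varrho_{\rm A}+f_{\rm B}\varrho_{\rm B})/c$. Here $\varrho_{\rm A}=c[\tau_{\rm A}(t)-\tau_{\rm A}(t_-)]$, and $\varrho_{\rm B}$ is obtained by exchanging the spacecraft, which reverses $\vec n$.

If conditions (\ref{eq:H}) hold for both worldlines, Eq.~(\ref{eq:oneway}) with $\sigma=-1$ gives
\begin{equation}
\rho^{\rm dowr}\equiv\frac{f_{\rm A}\varrho_{\rm A}+f_{\rm B}\varrho_{\rm B}}{f_{\rm A}+f_{\rm B}}
=D\sum_{j=0}^5(-1)^j\,\frac{f_{\rm A}I_j^{\rm A}+f_{\rm B}I_j^{\rm B}}{f_{\rm A}+f_{\rm B}}+{\cal E}^{\rm dowr},
\qquad|{\cal E}^{\rm dowr}|\le10^5\varepsilon^6D .
\end{equation}
The bound is unchanged because the two weights are positive and add up to one. The odd orders now survive. From Eq.~(\ref{eq:Ij}), which also gives $I_5$,
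\begin{equation}
I_1=-\beta_n,\qquad
I_3=\av{\omega_n}-\beta_n\big(4\Phi-\phi_{\rm A}+\tfrac12\beta^2-\alpha_n\big)+2\Phi'-\tfrac12\phi_{\rm A}'-\tfrac16j_n .
\end{equation}
For equal frequencies the first-order term is $-D\,\vec n\cdot(\vec v_{\rm B}-\vec v_{\rm A})/2c$, in agreement with Ref.~\cite{TST}. The bounds on rates carry over unchanged.

\section{Conclusions and recommendations}
\label{sec:concl}

We have obtained the LRI and DOWR observables completely through order $1/c^5$ in range, for any metric and any motion that satisfy conditions (\ref{eq:H}). The remainder is proven to be below $10^{-17}$~m for the nominal GRACE-FO configuration, five orders of magnitude below the picometer level of the most refined earlier models.

For data processing we recommend referring the observable to the retransmission time and using $\rho=D(1+I_2)$, with $\Phi$ computed from the Shapiro logarithm and a six-point Gauss rule. This needs only the two positions, the velocity and acceleration of A, and a few values of the potential. Where a reference solution is wanted, for example to validate software, one should use eight points and add $I_4$, which is needed to about six significant figures.

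Present instruments cannot resolve $I_4$. Plasma, residual gas, diffraction and uncertain orbits all matter well before it does, and none of them is covered by our bound. What the bound establishes is that truncation of the relativistic model can be removed from the error budget of this mission and of successors on comparable orbits.

\appendix

\section{Proof of the light-time formula}
\label{app:ray}

We set $D=c=1$ and place the emission event at the origin. Consider a null curve in $\cal U$ from this event to the spatial point $R\vec k$. Let it have Euclidean length $L$ and take the time $T+\Delta$. By the definition of the direct ray, $\Delta\ge0$. Parametrize its path in proportion to arc length as $\lambda R\vec k+\vec\delta(\lambda)$, so that $\vec\delta(0)=\vec\delta(1)=0$. In this appendix a prime means $d/d\lambda$, and $\|\cdot\|$ is the $L^2$ norm on $[0,1]$.

The unit tangent is $\hat{\vec k}=(R\vec k+\vec\delta')/L$, and $\eta\equiv\|\vec\delta'\|$ satisfies $\eta^2=L^2-R^2$. The Cauchy--Schwarz inequality and the identity $\vec\delta'\cdot\vec k=(L-R)-L(1-\hat{\vec k}\cdot\vec k)$ give
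\begin{equation}
|\vec\delta|\le\tfrac12\eta,\qquad\|\hat{\vec k}-\vec k\|\le\frac\eta R,\qquad
|\vec\delta\cdot\vec k|\le L-R\le0.51\eta^2,\qquad\int_0^1|\vec\delta'\cdot\vec k|\,d\lambda\le2(L-R).
\end{equation}

We need only curves with $\eta\le3\varepsilon$ and $\Delta\le5\varepsilon^2$. The ray itself is one of them. Indeed, $|N|\le N_0\equiv2.001\varepsilon^2$, and comparison with the straight path gives $L(1-N_0)\le T\le R(1+N_0)$.

Let $\lambda T+u(\lambda)$ be the time along the curve, and let $\bar N$ be the mean of $N$ on it. Then
\begin{equation}
u=L\int_0^\lambda(N-\bar N)\,d\lambda'+\lambda\Delta .
\end{equation}
Every function $F$ obeys $|\int_0^\lambda(F-\bar F)d\lambda'|\le\frac12\sup|F|$, so $|u|\le7\varepsilon^2$. Moreover, $N$ on the curve differs from $2\phi$ on the segment by at most $1.01\varepsilon^3+\varepsilon^2\eta$. Hence
\begin{equation}
\Big|u-2R\int_0^\lambda\{\phi\}\,d\lambda'\Big|\le\varepsilon^3+\varepsilon^2\eta+\Delta .
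\label{eq:u}
\end{equation}

The travel time is exactly
\begin{equation}
T+\Delta=L+L\int_0^1\big(2\phi+2\phi^2+Q_{ij}\hat k^i\hat k^j+N_*\big)\,d\lambda-\int_0^1\vec\omega\cdot(R\vec k+\vec\delta')\,d\lambda,
\end{equation}
with the fields taken on the curve. We expand about the segment in seven steps. Taylor's theorem and conditions (\ref{eq:H}) bound the error of each step as follows.
\begin{center}
\begin{tabular}{|l|l|}\hline
Step&Error at most\\\hline\hline
Replace the first $L$ by $R+\eta^2/2R$&$1.2\,\varepsilon^2\eta^2$\\
Replace the second $L$ by $R$&$1.1\,\varepsilon^2\eta^2$\\
Linearize $2\phi$ in $\vec\delta$ and $u$&$0.6\,\varepsilon^2\eta^2+0.1\,\varepsilon^6$\\
Evaluate $2\phi^2+Q_{ij}k^ik^j$ on the segment and drop $N_*$&$4.6\,\varepsilon^4\eta+4.1\,\varepsilon^6$\\
Linearize the $\vec\omega$ term in $\vec\delta$ and $\vec\delta'$, dropping $u$ there&$\varepsilon^3\eta^2+7.1\,\varepsilon^6$\\
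Drop the components of $\vec\delta$ and $\vec\delta'$ along $\vec k$ in the linear terms&$1.1\,\varepsilon^2\eta^2$\\
Use Eq.~(\ref{eq:u}) in the term $2u\,\partial_t\phi$&$2.1\,\varepsilon^3(\varepsilon^3+\varepsilon^2\eta+\Delta)$\\\hline
\end{tabular}
\end{center}
Since $2\varepsilon^4\eta\le\varepsilon^6+\varepsilon^2\eta^2$, the total error $\Theta$ obeys $|\Theta|\le20\varepsilon^6+7\varepsilon^2\eta^2+3\varepsilon^3\Delta$.

The terms that remain linear in $\vec\delta$ can be integrated by parts:
\begin{equation}
R\av{\vec\delta\cdot\nabla_\perp(2\phi-\vec\omega\cdot\vec k)}-\av{\vec\delta'\cdot\vec\omega_\perp}=-\av{\vec\delta'\cdot\vec\Gamma}.
\end{equation}
A mean-free function whose derivative is bounded by $C$ has norm at most $C/\sqrt{12}$ and modulus at most $C/2$. Thus $\|\vec\Gamma\|\le0.6\varepsilon^2$ and $|\vec\Gamma|\le1.01\varepsilon^2$. Put $\nu=\|\vec\delta'-R\vec\Gamma\|$, so that $\eta^2\le2\nu^2+0.73\varepsilon^4$. Completing the square gives
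\begin{equation}
T+\Delta=T_0+\frac{\nu^2}{2R}+\Theta,\qquad|\Theta|\le26\varepsilon^6+14\varepsilon^2\nu^2+3\varepsilon^3\Delta .
\label{eq:square}
\end{equation}

For the ray, $\Delta=0$. Since $1/2R>14\varepsilon^2$, Eq.~(\ref{eq:square}) gives $T\ge T_0-26\varepsilon^6$.

For the opposite inequality, take the null curve with
\begin{equation}
\hat{\vec k}=\vec\Gamma+\sqrt{1-\vec\Gamma^2}\;\vec k,\qquad L=R\Big/\big\langle\sqrt{1-\vec\Gamma^2}\big\rangle .
\end{equation}
It ends at $R\vec k$ because $\av{\vec\Gamma}=0$. It stays in $\cal U$ and has $\nu\le\varepsilon^4$, $\eta\le\varepsilon^2$ and $0\le\Delta\le L(1+N_0)-R(1-N_0)\le5\varepsilon^2$. Equation~(\ref{eq:square}) then gives
\begin{equation}
T\le T_0+27\varepsilon^6-(1-3\varepsilon^3)\Delta\le T_0+27\varepsilon^6 .
\end{equation}
Together the two inequalities prove $|T-T_0|\le30\varepsilon^6$.

\section{Proof of the bound on the remainder}
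\label{app:rem}

We first replace the functions in Eqs.~(\ref{eq:cone}) and (\ref{eq:clock}) by polynomials, and then apply Cauchy's estimate to the polynomial problem. The metric and the worldline need not be analytic.

\subsection{Bounds on derivatives}

Say that $F(\xi)$ is of type $(A,B)$ if $|F^{(k)}|\le A(B\varepsilon)^k$ for $|\xi|\le1.001$ and for the stated range of $k$. By Leibniz's rule, the $A$'s multiply and the $B$'s add in a product.

At fixed $\lambda$, the fields are evaluated at time $(1-\lambda)\xi$ and position $(1-\lambda)\vec Y(\xi)+\lambda\vec n$, relative to A's event at $t$. By Fa\`a di Bruno's formula and conditions (\ref{eq:H}), the $k$th derivative of a field in $\xi$ is at most the bound on that field times $\varepsilon^k$ times the $k$th derivative of $\exp(y+e^y-1)$ at $y=0$. For $k=0,\dots,4$ these last numbers are $1,2,5,15,52$, and none exceeds $3^k$. Each field therefore has $B=3$.

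Further, $\vec\beta$ is of type $(\varepsilon,1)$ and $\vec n-\vec Y$ is of type $(1.001,1)$. For $k\le2$, direct differentiation shows that $R$, $\vec e$ and the transverse projector are of types $(1.001,2)$, $(1,3)$ and $(1,6)$. In the $L^2$ norm, $\vec g$ is then of type $(0.58\varepsilon^2,11)$ and $\vec h$ is of type $(1.3\varepsilon^3,14)$. Inserting these in Eqs.~(\ref{eq:defs}) and (\ref{eq:clock}), and rounding up, gives the following types.
\begin{center}
\begin{tabular}{|c|cccccc|}\hline
Function&$\Phi$&$\psi$&$\Omega$&$q$&$\chi$&$\kappa$\\\hline
$A$&$\varepsilon^2$&$1.5\varepsilon^2$&$1.01\varepsilon^3$&$3.2\varepsilon^4$&$3.2\varepsilon^4$&$3\varepsilon^5$\\
$B$&4&4&4&30&30&30\\
largest $k$&4&4&3&2&2&1\\\hline
\end{tabular}
\end{center}

\subsection{Reduction to polynomials}

Replace each of these functions, of order $p$ in $\varepsilon$, by its Taylor polynomial of degree $5-p$. Replace $\vec Y$ in $R$ by its Taylor polynomial of degree 5, and drop $\theta_*$. Mark the results by a tilde. None of the coefficients that occur in Eq.~(\ref{eq:Ij}) is changed.

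For $|\xi|\le1+2\varepsilon$, the replacements change $R$, $2\Phi$, $\Omega$, $q$ and $\kappa$ by at most $1$, $22$, $11$, $1442$ and $91$ times $\varepsilon^6$, respectively. By Eq.~(\ref{eq:cone}),
\begin{equation}
|\xi_\sigma-\sigma\tilde\Lambda_\sigma(\xi_\sigma)|\le1700\,\varepsilon^6 .
\end{equation}
Likewise $|\theta-\tilde\theta|\le(17+1442+20)\varepsilon^6\le1500\varepsilon^6$.

The map $\sigma\tilde\Lambda_\sigma$ takes the interval $|\xi-\sigma|\le2\varepsilon$ into itself, with derivative at most $2\varepsilon$ in modulus. Its fixed point $\tilde\xi_\sigma$ therefore lies within $1701\varepsilon^6$ of $\xi_\sigma$. It follows that
\begin{equation}
\Big|\int_0^{\xi_\sigma}\theta\,d\xi-\int_0^{\tilde\xi_\sigma}\tilde\theta\,d\xi\Big|\le3300\,\varepsilon^6 .
\label{eq:real}
\end{equation}

\subsection{The Cauchy estimate}

Introduce a complex variable $z$ that counts orders:
\begin{align}
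\tilde\Lambda_\sigma(z,\xi)&=\tilde R(z\xi)\big[1+2z^2\tilde\Phi(z\xi)+z^4\tilde q(z\xi)\big]
+\sigma\big[z^3\tilde\Omega(z\xi)+z^5\tilde\kappa\big],\\
\tilde\theta(z,\xi)&=1-z^2\tilde\psi(z\xi)+z^4\tilde\chi(z\xi).
\end{align}
Here $\tilde R$ is the principal square root of $1-2\vec n\cdot\tilde{\vec Y}+\tilde{\vec Y}\cdot\tilde{\vec Y}$. The physical value is $z=1$.

Let $|z|\le1/(7\varepsilon)$ and $|\xi|\le3/2$, so that $y\equiv\varepsilon|z\xi|\le3/14$. Then $|\tilde{\vec Y}|\le e^y-1$ and $|\tilde R^2-1|\le e^{2y}-1<0.536$. Hence $\tilde R$ is analytic, with $|\tilde R-1|<0.319$ and $|\tilde R|<1.24$. Using $e^{4y}<2.357$ and $1+30y<7.43$, the table of types gives
\begin{equation}
|2z^2\tilde\Phi|<0.097,\qquad|z^2\tilde\psi|<0.073,\qquad
|z^3\tilde\Omega|+|z^5\tilde\kappa|<0.008,\qquad|z^4\tilde q|,\ |z^4\tilde\chi|<0.010 .
\end{equation}
Consequently $|\tilde\Lambda_\sigma-1|<0.47$ and $|\tilde\theta-1|<0.083$.

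Lagrange's theorem \cite{WW} states the following. Suppose that $\Lambda$ and $\theta$ are analytic on a closed disk centered at the origin, and that $|\Lambda(\xi)|<|\xi|$ on its boundary. Then $\xi=\sigma\Lambda(\xi)$ has exactly one root in the disk, and Eq.~(\ref{eq:lagrange}) holds for that root.

The hypothesis is met on $|\xi|=3/2$, uniformly in $z$. The series therefore converges uniformly to an analytic function $S_\sigma(z)$, and $S_\sigma(1)$ is the second integral in Eq.~(\ref{eq:real}). The root lies within $0.47$ of $\sigma$, so
\begin{equation}
|S_\sigma(z)-\sigma|\le0.47+1.47\times0.083<0.6 .
\end{equation}

The $k$th term of the series carries a factor $z^{k-1}$. Only $k\le6$ contributes through $z^5$, and for $j\le5$ the coefficient of $z^j$ is $\sigma^{j+1}I_j$. Cauchy's estimate on the circle $|z|=1/(7\varepsilon)$ now yields
\begin{equation}
\Big|S_\sigma(1)-\sum_{j=0}^5\sigma^{j+1}I_j\Big|\le\frac{0.6\,(7\varepsilon)^6}{1-7\varepsilon}<7.1\times10^4\,\varepsilon^6 .
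\end{equation}
Adding Eq.~(\ref{eq:real}) gives a total below $10^5\varepsilon^6$. This proves Eq.~(\ref{eq:oneway}), and with it Eq.~(\ref{eq:main}).

\section{The second-order metric for arbitrary multipoles}
\label{app:Q}

To evaluate $q$ at the level of the bound, one needs the part of $Q_{ij}$ that couples the monopole to the other multipoles. The quadrupole case is known (see \cite{Zschocke}), and the general case is a static instance of the multipolar post-Minkowskian expansion \cite{BD}. We record a compact form that can be verified directly. Derivatives in this appendix have their ordinary dimensions.

For a static vacuum metric of the form (\ref{eq:metric}), the three-metric $\delta_{ij}+2Q_{ij}$ has Ricci tensor $2\partial_i\phi\,\partial_j\phi$ \cite{Stephani}. At order $G^2$, in harmonic coordinates, this reads
\begin{equation}
\nabla^2Q_{ij}=-2\,\partial_i\phi\,\partial_j\phi,\qquad\partial_jQ_{ij}=\tfrac12\partial_iQ_{jj}.
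\label{eq:Qeq}
\end{equation}
Write $\phi=m/r+\sum_{\ell\ge2}\phi_\ell$, where $\phi_\ell\propto r^{-\ell-1}$ contains all harmonics of degree $\ell$. To first order in the $\phi_\ell$, a solution is
\begin{equation}
Q_{ij}=\frac{m^2}{2r^2}\Big(\frac{x_ix_j}{r^2}-\delta_{ij}\Big)
+\sum_{\ell\ge2}\frac m{\ell+1}\Big[\frac{Z^\ell_{ij}}r+\frac{2r\,\partial_i\partial_j\phi_\ell}{\ell+2}\Big],
\qquad Z^\ell_{ij}=x_i\partial_j\phi_\ell+x_j\partial_i\phi_\ell .
\label{eq:Q}
\end{equation}

The first term is the Schwarzschild value. For the others, harmonicity and homogeneity of $\phi_\ell$ give
\begin{equation}
\nabla^2\frac{Z^\ell_{ij}}r=2(\ell+1)\frac{Z^\ell_{ij}}{r^3}+\frac4r\,\partial_i\partial_j\phi_\ell,\qquad
\nabla^2(r\,\partial_i\partial_j\phi_\ell)=-\frac{2(\ell+2)}r\,\partial_i\partial_j\phi_\ell .
\end{equation}
The term of degree $\ell$ thus has Laplacian $2mZ^\ell_{ij}/r^3$, as Eq.~(\ref{eq:Qeq}) requires. Its trace is $-2m\phi_\ell/r$ and its divergence is $-m\,\partial_i(\phi_\ell/r)$, so the gauge condition holds too.

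Equation~(\ref{eq:Q}) omits terms quadratic in the nonspherical field, whose effect on the range is of order $D\mu^2J_2^2\sim10^{-19}$~m. We estimate the tidal and time-dependent corrections to $Q_{ij}$ to be no larger. These are order-of-magnitude statements about the metric. The proof of Eq.~(\ref{eq:main}) does not use them, and a more complete $Q_{ij}$ may be inserted without changing the formulas.

\section{Comparison with known solutions}
\label{app:checks}

In flat spacetime, uniform motion gives $\rho/D=[1+\beta_n^2/(1-\beta^2)]^{1/2}$. Hyperbolic motion along $\vec n$, momentarily at rest at time $t$, gives $\rho/D=\alpha^{-1}\ln(1+\alpha)$. Circular motion about B gives $\rho/D=(1-\beta^2)^{1/2}$. Equations~(\ref{eq:I2}) and (\ref{eq:I4}) reproduce all three through fourth order.

For a monopole, let $\vartheta$ be the angle between $\vec x_{\rm A}$ and $\vec x_{\rm B}$. The averages in $q$ are elementary, and
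\begin{equation}
q=\frac{m^2}{r_{\rm A}r_{\rm B}}\Big[\frac{15}4\frac{\vartheta}{\sin\vartheta}-\frac4{1+\cos\vartheta}\Big]
-\frac{m^2}{4D}\,\vec n\cdot\Big(\frac{\vec x_{\rm B}}{r_{\rm B}^2}-\frac{\vec x_{\rm A}}{r_{\rm A}^2}\Big).
\end{equation}
The first term is the known second-order delay in isotropic coordinates \cite{TLPL}. The second converts it to harmonic coordinates.

Finally, take two nearby spacecraft on one circular Schwarzschild geodesic of harmonic radius $a$. As $D\to0$, the radar distance becomes the proper length in the comoving frame, so
\begin{equation}
\frac\rho D\to(1+\mu)\sqrt{\frac{1-\mu}{1-2\mu}}=1+\tfrac32\mu+\tfrac{11}8\mu^2+{\cal O}(\mu^3).
\end{equation}
On this orbit $\beta^2=\mu/(1+\mu)^3$. To order $\mu^2$, Eqs.~(\ref{eq:I2}) and (\ref{eq:I4}) give $I_2=\frac32\mu-\frac32\mu^2$ and $I_4=\frac{23}8\mu^2$. Their sum agrees with the exact result.

\begin{thebibliography}{99}

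\bibitem{Sheard} B.~S. Sheard et al., J. Geod. {\bf 86}, 1083 (2012).

\bibitem{Abich} K. Abich et al., Phys. Rev. Lett. {\bf 123}, 031101 (2019).

\bibitem{TST} S.~G. Turyshev, M.~V. Sazhin, and V.~T. Toth, ``General relativistic laser interferometric observables of the GRACE-Follow-On mission,'' Phys. Rev. D {\bf 89}, 105029 (2014), arXiv:1402.7111.

\bibitem{Yan} Y. Yan, V. M\"uller, G. Heinzel, and M. Zhong, ``Revisiting the light time correction in gravimetric missions like GRACE and GRACE follow-on,'' J. Geod. {\bf 95}, 48 (2021), arXiv:2005.13614.

\bibitem{Mueller} V. M\"uller et al., ``Comparing GRACE-FO KBR and LRI ranging data with focus on carrier frequency variations,'' Remote Sens. {\bf 14}, 4335 (2022), arXiv:2205.08862.

\bibitem{Dong} J.-Z. Dong, W.-S. Huang, C.-G. Qin, Y.-J. Tan, and C.-G. Shao, ``Model on picometer-level light gravitational delay in the GRACE Follow-On-like missions,'' Chin. Phys. B {\bf 33}, 110401 (2024).

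\bibitem{Blanchet} L. Blanchet, C. Salomon, P. Teyssandier, and P. Wolf, Astron. Astrophys. {\bf 370}, 320 (2001).

\bibitem{Linet} B. Linet and P. Teyssandier, Phys. Rev. D {\bf 66}, 024045 (2002), arXiv:gr-qc/0204009.

\bibitem{TLPL} P. Teyssandier and C. Le Poncin-Lafitte, Class. Quantum Grav. {\bf 25}, 145020 (2008), arXiv:0803.0277.

\bibitem{Zschocke} S. Zschocke, Phys. Rev. D {\bf 106}, 104052 (2022), arXiv:2211.15493.

\bibitem{Hees} A. Hees, S. Bertone, and C. Le Poncin-Lafitte, Phys. Rev. D {\bf 89}, 064045 (2014), arXiv:1401.7622.

\bibitem{Perlick} V. Perlick, Class. Quantum Grav. {\bf 7}, 1319 (1990).

\bibitem{Ashby} N. Ashby and B. Bertotti, Class. Quantum Grav. {\bf 27}, 145013 (2010).

\bibitem{DSX} T. Damour, M. Soffel, and C. Xu, Phys. Rev. D {\bf 43}, 3273 (1991).

\bibitem{Soffel} M. Soffel et al., Astron. J. {\bf 126}, 2687 (2003).

\bibitem{Davis} P.~J. Davis and P. Rabinowitz, {\it Methods of Numerical Integration}, 2nd ed. (Academic Press, 1984), Sec.~2.7.

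\bibitem{WW} E.~T. Whittaker and G.~N. Watson, {\it A Course of Modern Analysis}, 4th ed. (Cambridge University Press, 1927), Sec.~7.32.

\bibitem{BD} L. Blanchet and T. Damour, Phil. Trans. R. Soc. Lond. A {\bf 320}, 379 (1986).

\bibitem{Stephani} H. Stephani et al., {\it Exact Solutions of Einstein's Field Equations}, 2nd ed. (Cambridge University Press, 2003), Chap.~18.

\end{thebibliography}

\end{document}
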